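# Stable Allocations in Informed Principal Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mechanism selection by an informed principal who faces any number of privately informed agents, with arbitrary interdependent values and correlated types. An allocation is stable against small mistakes in the principal's proposal if and only if it is *competitive*. This means that it is feasible and that, at some prices on the agents' constraints, no menu attracts only profitable types of principal. Competitive allocations exist. For a generic pattern of mistakes they are the only limits of equilibria, although no refinement is imposed on beliefs. The Walrasian solution for private values and the Rothschild–Stiglitz–Wilson solution for separable bilateral trade are special cases. The characterization also eliminates equilibria that survive the intuitive criterion and D1.

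*Keywords:* Informed principal; Interdependent values; Strategic stability; Competitive equilibrium; Cream skimming

**JEL Classification** C72 · D82 · D86

## 1 Introduction

A seller who designs an auction, or a firm that drafts a procurement contract, often knows something that matters to the other side. Her choice of mechanism is then a signal, and the mechanism-selection game of Myerson (1983) can have a continuum of equilibria. Which allocations should we expect, and are they efficient?

The literature gives two different answers. With private values, Maskin and Tirole (1990) found that the types of principal trade slack on the agent's incentive and participation constraints. The outcome is a Walrasian equilibrium of this fictitious market. Mylovanov and Tröger (2012, 2014) extended the approach to general private-values environments. With common values and an uninformed agent, Maskin and Tirole (1992) showed under sorting assumptions that the intuitive criterion of Cho and Kreps (1987) selects the Rothschild–Stiglitz–Wilson (RSW) allocation. In that allocation no slack is traded.

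Nishimura (2022) obtained the RSW selection in bilateral trade with private information on both sides. He assumed that values are additively separable in types, and used this to show that trading slack brings no gain. He pointed out that such gains weaken the intuitive criterion, and he left the case of several agents open.

We solve the selection problem when slack trading and signaling are both present. Types and decisions are finite. There may be any number of agents, types may be correlated, and values may depend on all types in any way. We require no sorting condition, only that distinct types have distinct preferences and that small side payments are possible.

We let the principal propose mechanisms by mistake with small probability. Following Kohlberg and Mertens (1986) and Dilmé (2024), we call an allocation *stable* if it remains approximately an equilibrium whatever these mistakes are. Our first theorem shows that the stable allocations are exactly the *competitive* ones. A feasible allocation is competitive if the agents' constraints can be priced so that no menu attracts only types whose contracts have nonnegative value. The theorem also shows that a single generic pattern of mistakes eliminates every other allocation. Our second theorem shows that competitive allocations exist, and that every slightly perturbed game has an exact equilibrium close to one of them.

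The difficulty is that a profitable deviation may need several types of principal, in particular proportions, because each supplies slack that another uses. The intuitive criterion and D1 only remove types from the support of a belief, so they cannot produce such proportions. Mistakes can. But a mechanism that is proposed by mistake also draws deliberate proposers, who may spoil the proportions. We construct a mechanism that responds to the agents' belief by favoring the types whose slack is scarce at that belief. Deliberate entry can then never make it unattractive.

Several ingredients come from earlier work. Prices on constraints are due to Myerson (1983) and Maskin and Tirole (1990), and cream skimming to Rothschild and Stiglitz (1976). Banks and Sobel (1987) and Cho and Kreps (1987) characterized the stable outcomes of generic finite signaling games by a condition on each unsent message. We use the same condition, but our game is neither finite nor generic, and our task is to solve the condition across all mechanisms. Gale (1992), Dubey and Geanakoplos (2002), and Azevedo and Gottlieb (2017) use perturbations to discipline beliefs in markets with adverse selection. In those papers competition is assumed, whereas here it emerges among the types of a single proposer. Our deviation mechanism builds on Abreu and Matsushima (1992) and on the belief-eliciting mechanisms of Maskin and Tirole (1990) and Nishimura (2022). A related elicitation with discarded fines appears in *Mechanism design with a status quo game* (2026).

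Another line of research selects allocations that the principal's types would agree on if they could argue their case. It includes the neutral optimum (Myerson, 1983), the assured allocation (Balkenborg and Makris, 2015), and the neo-optimum (Mylovanov and Tröger, 2025). Nishimura (2022) left open how to judge between such arguments and the one behind the intuitive criterion. Robustness to mistakes offers a test that relies on neither.

Section 2 sets out the model, and Section 3 studies competitive allocations. Section 4 solves a trading example. Section 5 presents the two theorems, and Section 6 concludes. Proofs are in Appendix A.

## 2 The model

**Environment.** A principal (party $0$) faces agents $i=1,\dots,n$, where $n\ge1$. Her type is $t\in T$, and the agents' types are $\theta\in\Theta=\prod_i\Theta_i$. These sets are finite. The prior $p_t\,p(\theta\mid t)$ has full support.

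There is a finite set $D$ of decisions, which includes a null decision $0$. An *outcome* $a=(q,y)$ consists of a lottery $q\in\Delta(D)$ and receipts $y\in[-M,M]^{n+1}$ with $\sum_i y_i\le0$. Thus money may be discarded. The bound $M>0$ can be large or small. Let $A$ be the polytope of outcomes. Party $i$'s payoff is
$$u_i(a,t,\theta)=\sum_d q(d)\,v_i(d,t,\theta)+y_i,\qquad v_i(0,\cdot,\cdot)=0 .$$

Throughout, we make the following generic assumption.

**Assumption 1.** The functions $d\mapsto E[v_0(d,t,\theta)\mid t]$ are distinct across $t$. For each agent $i$ and each $t$, the functions $d\mapsto E[v_i(d,t,\theta)\mid t,\theta_i]$ are distinct across $\theta_i$.

**Allocation and mechanism.** A *contract* is a map $c:\Theta\to A$. It gives type $t$ the payoff $U_t(c)=E[u_0(c(\theta),t,\theta)\mid t]$. An *allocation* $f=(f_t)_{t\in T}$ assigns a contract to each type, and its payoff vector is $U^f=(U_t(f_t))_t$. We call $f$ a *menu* if $U_t(f_t)\ge U_t(f_{t'})$ for all $t,t'$.

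Let $K$ be the set of the agents' constraints. An element $k=(i,\theta_i,\theta_i')$ specifies an agent, his type, and either a false report or the choice to opt out. The *slack* that type $t$ supplies on $k$ through $c$ is
$$s_{tk}(c)=\sum_{\theta_{-i}}p(\theta\mid t)\big[u_i(c(\theta),t,\theta)-u_i(c(\theta_i',\theta_{-i}),t,\theta)\big],$$
where the second payoff is zero if $\theta'_i$ is opting out. Write $s_t(c)\in\mathbb R^K$ for the vector of slacks.

Given a belief $\pi\in\Delta(T)$, a menu $f$ is *$\pi$-feasible* if $\sum_t\pi_t s_t(f_t)\ge0$. It is *feasible* if it is $p$-feasible, and *safe* if $s_t(f_t)\ge0$ for each $t$. We say that $f'$ *dominates* $f$ if $U^{f'}\ge U^f$ and $U^{f'}\ne U^f$. The RSW allocation is the best safe menu.

A *mechanism* $G$ is a finite simultaneous-move game form, played by all parties, with outcomes in $A$. Each agent has an opt-out message that gives him payoff zero in every state, whatever the others do. Mechanisms with given numbers of messages form a polytope. The set $\mathcal G$ of all mechanisms is the disjoint union of these polytopes.

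Let $(G,\pi)$ be the Bayesian game in which the agents' beliefs derive from $\pi_t\,p(\theta\mid t)$. Its equilibria require every type to optimize, including types with $\pi_t=0$. Each equilibrium induces a $\pi$-feasible menu.

**Mechanism-selection game and equilibrium.** The parties learn their types, the principal proposes some $G\in\mathcal G$, and $G$ is played.

A *tremble* is a family $\eta=(\eta_t(G))$ of nonnegative numbers with countable support and $|\eta|=\sum_{t,G}\eta_t(G)<1$. In the perturbed game $\Gamma(\eta)$, type $t$ proposes $G$ by mistake with probability $\eta_t(G)$. Otherwise she chooses freely from $\mathcal G$.

An assessment specifies countably supported proposal probabilities $\sigma_t\ge\eta_t$. For each $G$, it also specifies a belief $\pi^G$ and strategies in $G$, which induce an allocation $f^G$. Let $W_t=\sup_G U^{f^G}_t$. The assessment is a *$\delta$-equilibrium* if three conditions hold:

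1. $\pi^G$ follows Bayes' rule whenever $G$ has positive probability.
2. In each $(G,\pi^G)$, every type of every party is within $\delta$ of its best-reply payoff.
3. $\sigma_t(G)>\eta_t(G)$ implies $U_t^{f^G}\ge W_t-\delta$.

Its allocation is given by $f_t=\sum_G\sigma_t(G)f^G_t$. An *equilibrium* is a $0$-equilibrium. For $\eta=0$, this is the usual perfect Bayesian equilibrium.

**Stability.** The next definition adapts the sequential stability of Dilmé (2024) to mistakes in the proposal.

**Definition 1.** An allocation $f$ is *stable* if, for every $\delta>0$, there is $\kappa>0$ such that every $\Gamma(\eta)$ with $|\eta|<\kappa$ has a $\delta$-equilibrium whose allocation is within $\delta$ of $f$.

One may prefer to fix one pattern of mistakes and let its size vanish. For $G$ in the support of $\eta$, let $r^\eta(G)\in\Delta(T)$ be proportional to $(p_t\eta_t(G))_t$. This is the *composition* of the mistaken proposers of $G$.

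**Definition 2.** A tremble $\eta$ is *rich* if the pairs $(G,r^\eta(G))$, with $G$ in its support, are dense in $\mathcal G\times\Delta(T)$.

Richness resembles the rich language of Farrell (1993), but here it is generic. The space $\mathcal G\times\Delta(T)$ has a countable base. For each nonempty basic open set, the trembles that have a pair in it form an open set in the norm $|\cdot|$. They also form a dense set, since we can add a small mistake at a mechanism outside the support. By Baire's theorem, the rich trembles form a dense $G_\delta$.

Likewise, suppose that mistakes are spread over a dense sequence of distinct mechanisms, with compositions drawn independently from a full-support distribution. Then the tremble is rich almost surely.

## 3 Competitive allocation

### 3.1 Characterization

A *price* is a vector $\alpha\in\Delta(K)$. The *value* of contract $c$, when type $t$ uses it, is $\alpha\cdot s_t(c)$. Given a payoff vector $V$, a menu $f'$ *attracts* the types with $U_t^{f'}>V_t$.

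**Definition 3.** A menu $f'$ *skims $V$ at $\alpha$* if it attracts at least one type and $\alpha\cdot s_t(f'_t)\ge0$ for every type $t$ that it attracts. An allocation $f$ is *competitive* if it is feasible and there is a price at which no menu skims $U^f$.

Feasibility is market clearing for slack. The second requirement excludes cream skimming by types who can buy and sell slack at the going price. Their contracts need not satisfy any particular constraint of the agents.

The definition has a more familiar form when types can be separated. Let
$$C_t(V)=\{c:\ U_t(c)=V_t,\ \ U_{t'}(c)\le V_{t'}\text{ for all }t'\}$$
be the contracts that give $t$ her payoff and tempt no other type. Say that $t$ *can be attracted alone* if some menu attracts $t$ and no other type.

**Proposition 1.** *Let $f$ be feasible with $U^f\ge0$. Consider the condition*
$$\alpha\cdot s_t(c)\le0\quad\text{for all }t\text{ and all }c\in C_t(U^f).\tag{1}$$
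*(i) If (1) holds, then $f$ is competitive at $\alpha$. Moreover, $\alpha\cdot s_t(f_t)=0$ for each $t$, and only binding constraints have positive prices.*

*(ii) If $f$ is competitive at $\alpha$ and every type can be attracted alone from $U^f$, then (1) holds.*

Under (1), each type balances her budget with a contract of maximal value among those that tempt no one else. In a trading problem this amounts to maximizing a virtual surplus, as Section 4 shows.

### 3.2 Benchmarks

**Proposition 2.** *(i) If $f$ is competitive and $f'$ is safe, then $U^f\ge U^{f'}$. In particular, $U^f\ge0$.*

*(ii) A safe menu is competitive if, for some belief $\pi$, no $\pi$-feasible menu dominates it.*

*(iii) Suppose that $s_t=s$ does not depend on $t$, as under independent private values. A feasible $f$ is competitive at $\alpha$ if and only if $U_t^f\ge\max\{U_t(c):\alpha\cdot s(c)\ge0\}$ for each $t$.*

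A strong solution in the sense of Myerson (1983) is a safe menu that no feasible menu dominates. When one exists, parts (i) and (ii) show that it gives the unique competitive payoff vector. Part (iii) is the Walrasian condition of Maskin and Tirole (1990).

**Remark 1.** In the separable trading model of Nishimura (2022), with $M$ large, the unique competitive payoff vector is the RSW one. Take any feasible allocation that dominates the RSW allocation. After giving any discarded money to the buyer as a lump sum, apply his Proposition 2 and Lemmas 3 and 4. They produce a menu that attracts some types, and only types whose contracts satisfy all the buyer's ex-post constraints. Its payments have a bound that is independent of $M$. This menu skims at every price. The claim now follows from our Proposition 2(i) and from existence (Theorem 2).

## 4 Illustrative example

A seller of type $L$ or $H$ can supply one good at cost $0$ or $20$, respectively. A buyer has type $1$ or $2$. Types are independent and uniform, and $M$ is large. The buyer's values $v_{t\theta}$ are not additively separable:

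| | Buyer 1 | Buyer 2 |
|---|---|---|
| Seller $L$ | 55 | 45 |
| Seller $H$ | 50 | 90 |

If her type were known, $L$ would post the price $45$ and $H$ the price $90$. These prices form a safe menu. Hence the RSW payoffs equal the full-information payoffs, $(45,35)$.

Both types gain by trading slack, because they disagree about which buyer is the eager one. For $z\in[1/5,1/4]$, define $f^z$ as follows. Trade is certain, except that $H$ sells to buyer 1 with probability $z$. Whatever the seller's type, buyer 1 pays $27.5+25z$ and buyer 2 pays $67.5$. This allocation is feasible, leaves the buyer no rent, and gives the seller
$$(47.5+12.5z,\ \ 37.5+2.5z).$$

**Proposition 3.** *In this example, there are exactly three competitive payoff vectors:*
$$(50,\,38),\qquad(50.625,\,38.125),\qquad(53.75,\,35).$$
*Every feasible allocation with payoffs at least $(50,38)$ is an equilibrium allocation of $\Gamma(0)$ that passes the intuitive criterion and D1.*

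The first two vectors belong to $f^{1/5}$ and $f^{1/4}$. The third arises from $f^{1/4}$ when the buyer pays $3.125$ more to $L$ and $3.125$ less to $H$.

The intuitive criterion and D1 retain every $f^z$, because a seller who is identified earns less than she does in equilibrium. By Theorem 1 below, no $f^z$ with $1/5<z<1/4$ is stable. The RSW allocation is not stable either.

## 5 Stable allocation

### 5.1 Characterization

**Theorem 1.** *For an allocation $f$, the following statements are equivalent.*

*(a) $f$ is competitive.*

*(b) $f$ is stable.*

*(c) For some rich tremble $\eta$, and some sequences $\varepsilon_m\downarrow0$ and $\delta_m\to0$, there are $\delta_m$-equilibria of $\Gamma(\varepsilon_m\eta)$ whose allocations converge to $f$.*

Thus every rich tremble selects the same set of allocations.

To explain the proof, fix payoffs $U$ and a mechanism whose mistaken proposers have composition $r$. For $U$ to survive, no type may gain from this mechanism, and only indifferent types may join the mistaken proposers. Let $e_t$ be the belief concentrated on $t$. We say that a belief $\pi$ and continuation payoffs $V$ *absorb* $r$ if
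$$V\le U\qquad\text{and}\qquad\pi\in\operatorname{conv}\big(\{r\}\cup\{e_t:V_t=U_t\}\big).\tag{2}$$
This is the condition of Banks and Sobel (1987) and Cho and Kreps (1987).

**Competitive allocations are stable.** Suppose that no menu skims $U$ at $\alpha$. A mechanism that attracts anyone must then attract a type whose contract has negative value. Let such types enter. The agents' constraints force the total value to be nonnegative, so the entrants can only use up the value supplied by the mistaken proposers. A small amount of entry therefore removes almost all the gains.

**Other allocations are not selected.** Suppose that $U$ can be skimmed at every price. A separation argument gives a composition $r$ and contracts that deliver $U$ with strictly positive slack on every constraint. This is a blocking coalition, and it must be protected against entry.

For each belief $\pi$, we find a price that is nearly the least favorable to a population with composition $\pi$. We then tilt the contracts toward the types that skim at this price. If they are infeasible at $\pi$, we scale them down. Only the favored types can be indifferent, and these types add value at the least favorable price. So at any belief allowed by (2) the contracts are feasible, no scaling occurs, and someone strictly gains.

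Finally, one finite mechanism approximately implements this belief-dependent rule, in every equilibrium and at every belief. A rich tremble contains a nearby mechanism with composition close to $r$.

### 5.2 Existence

Stability of a single allocation is defined through approximate equilibria. The competitive allocations as a set have the corresponding property for exact equilibria.

**Theorem 2.** *Competitive allocations exist, and every game $\Gamma(\eta)$ has an equilibrium. For each $\delta>0$ there is $\kappa>0$ such that every $\Gamma(\eta)$ with $|\eta|<\kappa$ has an equilibrium whose allocation is within $\delta$ of a competitive allocation.*

The proof clears the market for slack and determines entry into the mistaken mechanisms in one fixed point. Combining the two theorems with compactness gives a prediction that involves no refinement.

**Corollary 1.** *Let $\eta$ be rich. Each game $\Gamma(\varepsilon\eta)$ with $0<\varepsilon\le1$ has an equilibrium. As $\varepsilon\to0$, the allocations of all these equilibria approach the set of competitive allocations.*

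We also obtain the existence of intuitive equilibria in our general environment. Call a type *losing* at $G$ if she gets less than her equilibrium payoff in every continuation equilibrium, at every belief. An equilibrium passes the intuitive criterion if each $G$ at which some type is not losing can be deterred by a belief that excludes the losing types.

**Corollary 2.** *Every competitive allocation is an equilibrium allocation of $\Gamma(0)$ that passes the intuitive criterion.*

### 5.3 Inefficiency

Stable allocations exhaust the gains from trading slack at common prices. They need not exhaust the gains from subsidies that relax the principal's own incentive constraints. In Section 4, the stable allocation $f^{1/5}$ is dominated by every $f^z$ with $z>1/5$.

It can even happen that all stable allocations are dominated. By Remark 1, this occurs in separable bilateral trade whenever the RSW allocation is dominated. No neutral optimum is then stable, since neutral optima are undominated. The inefficiency found by Nishimura (2022) therefore does not depend on the argument behind the intuitive criterion. It arises in every limit of equilibria under generic mistakes.

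## 6 Concluding remarks

Small mistakes make the types of an informed principal behave as competitors in a market for slack. The Walrasian and RSW solutions are the forms that this market takes when signaling, or slack trading, plays no role. Our characterization covers the general case, in which both matter. It also replaces a signaling game with infinitely many messages by one price vector and finitely many linear programs.

As in other competitive models, the prediction need not be unique, and Section 4 shows this. We have assumed finite types, contractible decisions, and free disposal of money. Hidden actions are the most substantial omission, because our deviation mechanism disciplines the agents through fines on their reports.

## A Appendix

Let $S=\max|s_{tk}(c)|$, $\bar u=\max|u_i(a,t,\theta)|$, and $\underline p=\min p(\theta\mid t)$. We write $|\cdot|$ for the sum of a nonnegative vector and $\|\cdot\|$ for the Euclidean norm. Let $o^-$ be the null decision with the principal discarding $M$. Let $o^+$ be the null decision with the principal paying $M/n$ to each agent.

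**Lemma 1.** *There are maps $a^0:T\to A$ and $a^i:T\times\Theta_i\to A$ with the following properties. Type $t$ strictly prefers $a^0(t)$ to every other $a^0(t')$. Conditional on $t$, type $\theta_i$ strictly prefers $a^i(t,\theta_i)$ to every other $a^i(t,\theta_i')$. Moreover, there is a menu $f^\circ$ with $U^{f^\circ}\ll0$ and $s_t(f_t^\circ)\gg0$ for all $t$.*

*Proof.* Let $z(t)=(E[v_0(d,t,\theta)\mid t])_{d\ne0}$, and take a small $\beta>0$. The outcome $a^0(t')$ selects each $d\neq0$ with probability $1/|D|+\beta z_d(t')$, and the principal discards $\beta\|z(t')\|^2/2$. Type $t$'s payoff is a constant minus $\beta\|z(t)-z(t')\|^2/2$. By Assumption 1, the truth is strictly best. Construct $a^i(t,\cdot)$ in the same way. For small $\varepsilon$, set
$$f^\circ_t(\theta)=(1-\varepsilon-\varepsilon^2)\,o^++\varepsilon\, a^0(t)+\frac{\varepsilon^2}{n}\sum_i a^i(t,\theta_i).\qquad\square$$

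The *union* of menus $f$ and $f'$ gives $f'_t$ to the types with $U_t^{f'}>U_t^f$, and $f_t$ to the others. It is a menu, and its payoff vector is the coordinatewise maximum. A menu $f'$ *strictly skims* $V$ at $\alpha$ if it attracts some type and $\alpha\cdot s_t(f'_t)>0$ whenever $U_t^{f'}\ge V_t$.

**Lemma 2.** *(i) The set $\mathcal V$ of payoff vectors of menus is a polytope that is closed under coordinatewise maxima. There is a continuous map $V\mapsto f[V]$ from $\mathcal V$ to menus with $U^{f[V]}=V$.*

*(ii) If $V\ge0$ can be skimmed at $\alpha$, then it can be strictly skimmed at $\alpha$. The pairs $(V,\alpha)$ with $V\ge0$ at which no menu skims form a closed set.*

*(iii) Let $f'$ strictly skim $V\ge0$ at $\alpha$, and let $t$ maximize $(U^{f'}_t-V_t)/(V_t+M)$. Then some $c\in C_t(V)$ has $\alpha\cdot s_t(c)>0$.*

*Proof.* (i) The menus form a polytope, and $f\mapsto U^f$ is linear. Unions give maxima. Triangulate $\mathcal V$, choose a menu at each vertex, and extend affinely on each simplex.

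(ii) Mix a skimming menu with a small amount of $f^\circ$. Some type is still attracted. Every type that was not attracted now strictly loses, and every type that was attracted now has positive value. Strict skimming by a fixed menu is an open condition on $(V,\alpha)$, which gives the second claim.

(iii) Let $\mu>0$ be the maximum, and put $c=(f'_t+\mu o^-)/(1+\mu)$. For every $t'$,
$$U_{t'}(c)\le\frac{U^{f'}_{t'}-\mu M}{1+\mu}\le V_{t'},$$
with equalities for $t'=t$. Since $s_t(o^-)=0$, the value of $c$ is positive. $\square$

**Proof of Proposition 1.** (i) By Lemma 2(ii) and (iii), any skimming menu would contradict (1). Since $f_t\in C_t(U^f)$, each $\alpha\cdot s_t(f_t)$ is nonpositive. Feasibility gives $\alpha\cdot\sum_tp_ts_t(f_t)\ge0$. Hence all these values are zero, and complementary slackness follows.

(ii) Suppose that $c\in C_t(U^f)$ has positive value. Replacing $f_t$ by $c$ gives a menu with payoffs $U^f$. Mix it with a small amount of a menu that attracts only $t$. The result skims. $\square$

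**Proof of Proposition 2.** (i) A safe menu that attracts any type skims at every price. The null decision without payments is safe.

(ii) The safe menu $f$ maximizes $\sum_tU^{f'}_t$ over the $\pi$-feasible menus with $U^{f'}\ge U^f$. Linear programming duality gives $\lambda\gg0$ and $\tilde\alpha\ge0$ such that, for all menus $f'$,
$$\lambda\cdot(U^{f'}-U^f)+\sum_t\pi_t\,\tilde\alpha\cdot s_t(f'_t)\le0.$$
Let $\alpha$ be proportional to $\tilde\alpha$, or arbitrary if $\tilde\alpha=0$. If a menu skimmed $U^f$ at $\alpha$, its union with $f$ would violate this inequality.

(iii) A skimming menu contains a contract of nonnegative value that some type strictly prefers to $U^f_t$. Conversely, such a contract, offered to all types, skims. $\square$

**Lemma 3.** *Let $|\eta^m|\to0$ and $\delta_m\to0$. Suppose that the allocations $f^m$ of $\delta_m$-equilibria of $\Gamma(\eta^m)$ converge to $f$. Then $f$ is feasible, $W^m\to U^f$, and $U^f\ge0$.*

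*Proof.* Free proposals yield between $W^m_t-\delta_m$ and $W^m_t$, and mistakes have vanishing probability. Hence $W^m\to U^f$. The mechanism that always selects the null decision without payments gives $W^m\ge0$.

In each mechanism, type $t$ gets at most $W_t^m+\delta_m$ by imitating $t'$. Thus $U_t(f^m_{t'})\le W^m_t+\delta_m$, and $f$ is a menu. Each mechanism also satisfies $\sum_t\pi^G_ts_{tk}(f^G_t)\ge-\delta_m$. Averaging over mechanisms with Bayes' rule gives $\sum_tp_ts_{tk}(f^m_t)\ge-\delta_m$. $\square$

**Lemma 4.** *Suppose that no menu skims $U$ at $\alpha$. There is a constant $\Lambda>0$ with the following property. For every $G$, every nonzero $w\in\mathbb R_+^T$, and every $\delta>0$, there are $x\in\mathbb R_+^T$ and an equilibrium of $G$ at the belief proportional to $w+x$, whose payoffs $V$ satisfy*
$$|x|\le S|w|/\delta,\qquad V_t\ge U_t\ \text{ if }x_t>0,\qquad V_t\le U_t+\Lambda\delta\ \text{ for all }t.$$
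*Consequently, for every $G$ and $r\in\Delta(T)$, some belief and some continuation equilibrium absorb $r$.*

*Proof.* Note that $U\ge0$, since otherwise the null menu would skim. Fix $\bar x>S|w|/\delta$. A strategy profile in $G$ induces an allocation $f'$ with payoffs $V$. Require the profile to consist of best replies at the belief proportional to $w+x$. Require each $x_t\in[0,\bar x]$ to maximize
$$x_t\cdot\min\{V_t-U_t,\ -\alpha\cdot s_t(f'_t)-\delta\}.$$
Kakutani's theorem gives a solution.

If $x_t>0$, then $V_t\ge U_t$ and $\alpha\cdot s_t(f'_t)\le-\delta$. The agents' constraints give
$$0\le\sum_t(w_t+x_t)\,\alpha\cdot s_t(f'_t)\le S|w|-\delta|x|.$$
So $|x|\le S|w|/\delta$, and no $x_t$ equals $\bar x$. Therefore $V_t>U_t$ implies $\alpha\cdot s_t(f'_t)\ge-\delta$.

Let $s^\circ=\min_{t,k}s_{tk}(f_t^\circ)$, and consider the menu $(s^\circ f'+\delta f^\circ)/(s^\circ+\delta)$. Any type that it attracts has $V_t>U_t$, and so has nonnegative value in it. Hence it attracts no one. This says that $V-U\le\delta(U-U^{f^\circ})/s^\circ$, which gives $\Lambda$.

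For the last claim, take $w=r$ and let $\delta\to0$. Pass to a subsequence along which the beliefs and strategies converge and the support of $x$ is constant. $\square$

For a menu $f$ with $U^f\ge0$, a *direct mechanism* implements $f$ on the parties' reports. If anyone opts out, it selects the null decision without payments. We give the principal one additional message, which selects the null decision and discards some positive amount of her money. She never wants to use it. By varying this amount, we can choose the direct mechanism outside any countable set.

**Lemma 5.** *Let $U\in\mathcal V$ with $U\ge0$, and suppose that $U$ can be skimmed at every price. There are $r\in\Delta(T)$ and a continuous map $\pi\mapsto F^\pi$ such that, for every $\pi$:*

- *$F^\pi$ is $\pi$-feasible;*
- *$U_t^{F^\pi}\ge-M$ for all $t$;*
- *$(\pi,U^{F^\pi})$ does not absorb $r$.*

*Proof.* Write $C_t=C_t(U)$. It is a nonempty polytope because $U\in\mathcal V$. Define
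$$\varphi_t(\alpha)=\max_{c\in C_t}\alpha\cdot s_t(c),\qquad N_t(V)=\frac{V_t-U_t}{U_t+M}.$$
Each $\varphi_t$ is continuous and convex.

**Step 1. The favored types.** By Lemma 2(ii) and compactness, $\Delta(K)$ is covered by finitely many open sets $O_j$, each with a menu that strictly skims $U$ at all prices in $O_j$. Let $V^j$ be the payoffs of this menu. Take a continuous partition of unity $(\beta_j)$ with compact supports $\operatorname{supp}\beta_j\subset O_j$.

Let $V(\alpha)$ be the coordinatewise maximum of $U$ and the vectors $U+\beta_j(\alpha)(V^j-U)$. It is continuous in $\alpha$, lies in $\mathcal V$, and satisfies $V(\alpha)\ge U$ and $V(\alpha)\ne U$. Let $I(\alpha)$ be the set of types that maximize $N_t(V(\alpha))$.

If $t\in I(\alpha)$, then $t$ maximizes $N_t(V^j)$ for some $j$ with $\beta_j(\alpha)>0$. By Lemma 2(iii), $\varphi_t$ is positive on the compact set $\operatorname{supp}\beta_j$. Hence there is $\gamma>0$ such that
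$$\varphi_t(\alpha)\ge4\gamma\quad\text{for all }\alpha\text{ and all }t\in I(\alpha).\tag{A.1}$$

**Step 2. The composition.** Let $Z$ be the convex hull of $\bigcup_ts_t(C_t)$. By (A.1), $\max_{z\in Z}\alpha\cdot z\ge4\gamma$ for every $\alpha$. By the minimax theorem, some $z\in Z$ has all coordinates at least $4\gamma$. Write $z=\sum_tr_ts_t(c_t)$ with $r\in\Delta(T)$ and $c_t\in C_t$. Then
$$\sum_tr_t\varphi_t(\alpha)\ge4\gamma\quad\text{for all }\alpha.\tag{A.2}$$

**Step 3. The rule.** By the minimax theorem, we can define the continuous function
$$\Phi(\pi)=\min_\alpha\sum_t\pi_t\varphi_t(\alpha)=\max_{c\in\prod_tC_t}\ \min_k\sum_t\pi_ts_{tk}(c_t).$$
There are continuous maps $\alpha(\pi)\in\Delta(K)$ and $c(\pi)\in\prod_tC_t$ with
$$\sum_t\pi_t\varphi_t(\alpha(\pi))<\Phi(\pi)+\gamma,\qquad\min_k\sum_t\pi_ts_{tk}(c_t(\pi))>\Phi(\pi)-\gamma.\tag{A.3}$$
Indeed, the optimizers at one belief satisfy (A.3) at all nearby beliefs. Each inequality is preserved under convex combinations, so a partition of unity joins these local choices. Each $c(\pi)$ is a menu with payoffs $U$.

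Choose a continuous $\lambda(\pi)\in[0,1]$ that equals $0$ when $\Phi(\pi)\le2\gamma$ and $1$ when $\Phi(\pi)\ge3\gamma$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)\gamma\ge\varepsilon S$. Define
$$F^\pi=\lambda(\pi)\Big((1-\varepsilon)\,c(\pi)+\varepsilon f[V(\alpha(\pi))]\Big)+(1-\lambda(\pi))\,o^-.$$
This is a menu with payoffs at least $-M$. If $\lambda(\pi)>0$, then $c(\pi)$ has slack greater than $\gamma$ on every constraint at $\pi$. The choice of $\varepsilon$ then makes $F^\pi$ $\pi$-feasible. If $\lambda(\pi)=0$, all slacks are zero. Finally,
$$N_t(U^{F^\pi})=\lambda(\pi)\,\varepsilon\, N_t\big(V(\alpha(\pi))\big)-(1-\lambda(\pi)).\tag{A.4}$$

**Step 4. No absorption.** Suppose that $(\pi,U^{F^\pi})$ absorbs $r$. The left side of (A.4) is then nonpositive for every type. If it is zero for $t$, then $\lambda(\pi)>0$ and $t\in I(\alpha(\pi))$.

Thus $\pi$ is a convex combination of $r$ and the beliefs $e_t$ with $t\in I(\alpha(\pi))$. By (A.1) and (A.2), $\sum_t\pi_t\varphi_t(\alpha(\pi))\ge4\gamma$. By (A.3), $\Phi(\pi)>3\gamma$, so $\lambda(\pi)=1$. But then (A.4) is positive for some type, a contradiction. $\square$

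The next lemma extends the construction in Nishimura (2022, Lemma 5) to several agents and to arbitrary continuous rules.

**Lemma 6.** *Let $\pi\mapsto F^\pi$ be continuous, with $F^\pi$ $\pi$-feasible and $U^{F^\pi}_t\ge-M$ for all $\pi$ and $t$. For every $\zeta>0$, there is a mechanism $G$ such that, for every $\pi$, every equilibrium allocation of $(G,\pi)$ is within $\zeta$ of $F^\pi$.*

*Proof.* We choose parameters $\varepsilon$, $N$, $\xi$, and $h$, in this order. Let $B\subset\Delta(T)$ be a finite set such that every belief is within $h$ of a point of $B$.

**Messages.** Each party that does not opt out simultaneously sends an initial report ($\ell=0$) and one report for each round $\ell=1,\dots,N$.

- The principal's reports are $(t^\ell,b_0^\ell)\in T\times B$.
- Agent 1's reports are $(\theta_1^\ell,b_1^\ell)\in\Theta_1\times B$. He also sends a forecast $b^*\in B$.
- Any other agent's reports are $\theta_i^\ell\in\Theta_i$.

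In any round $\ell\ge1$, an agent may send a veto instead. A party is *inconsistent* in a round if its report differs from its own initial report.

**Outcomes.** A round with a veto has outcome $o^-$. Any other round has outcome
$$\Omega(b_0,b_1,t,\theta)=\chi\,F_t^{b_0}(\theta)+(1-\chi)\,o^-,\qquad\chi=\max\{0,\ 1-\|b_0-b_1\|/\xi\},$$
evaluated at that round's reports. A *fine* is the null decision together with the discarding of a party's money.

If some agent opts out, the decision is null and the principal pays $\varepsilon M/n$ to each agent who participates. Otherwise, the outcome is the convex combination of the following components.

- Weight $\varepsilon$: the outcome $o^+$.
- Weight $\varepsilon^2$: the outcome $a^0(t^0)$.
- Weight $\varepsilon^3$: the outcome $\frac1n\sum_ia^i(t^0,\theta_i^0)$.
- Weight $\varepsilon^4$: agent 1 is fined $M\underline p\,\|b^*-e_{t^0}\|^2/(2p(\theta_1^0\mid t^0))$.
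- Weight $\varepsilon^5$: the principal is fined $M$ if $\|b_0^0-b^*\|>2h$.
- Weight $\varepsilon^6$: agent 1 is fined $M$ if $\|b_1^0-b_0^0\|>4h$.
- Weight $\varepsilon^7$ (*first fine*): every party that is inconsistent in the first round containing an inconsistency is fined $M$.
- Weight $\varepsilon^7$ (*round fine*): every party is fined $M/N$ for each round in which it is inconsistent.
- The remaining weight: the average outcome of the $N$ rounds.

Each component lies in $A$. Fix $\pi$ and an equilibrium. All claims below concern every message used with positive probability by any type.

**Step 1. Initial reports.** The bounds in this step do not depend on $N$, $\xi$, $h$, or $\pi$, and we take $\varepsilon$ small.

An agent who participates and vetoes every round gets at least $\varepsilon M/n-O(\varepsilon^2)>0$. So no agent opts out.

Changing an initial report does not affect the outcomes of the rounds. By Lemma 1, correcting a false $t^0$ gains an amount of order $\varepsilon^2$ and loses at most $O(\varepsilon^3)$. So $t^0=t$. Given this, correcting a false $\theta_i^0$ gains an amount of order $\varepsilon^3$ and loses at most $O(\varepsilon^4)$. So $\theta_i^0=\theta_i$.

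The forecast affects agent 1's payoff only through the component of weight $\varepsilon^4$. His posterior is proportional to $\pi_tp(\theta_1\mid t)$. His expected fine is therefore proportional to
$$\sum_t\pi_t\|b^*-e_t\|^2=\|b^*-\pi\|^2+1-\|\pi\|^2 .$$
Hence $\|b^*-\pi\|\le h$.

If $\|b_0^0-\pi\|>3h$, the principal surely pays the fine of weight $\varepsilon^5$. A report within $h$ of $\pi$ avoids this fine and costs at most $O(\varepsilon^7)$. So $\|b_0^0-\pi\|\le3h$. The same comparison for the fine of weight $\varepsilon^6$ gives $\|b_1^0-\pi\|\le7h$.

**Step 2. The remaining parameters.** Choose $N$ with $\varepsilon^7M\underline p>2\bar u/N$. Choose $\xi$ so that moving the belief in $F$ by at most $\xi$ changes any ex-post payoff by less than $\varepsilon^7M/2$. The map $\Omega$ is uniformly continuous in its belief arguments. Choose $h$ so that moving each of them by at most $7h$ changes any ex-post payoff by less than $\varepsilon^7M/4$.

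Consider one party in one round. Suppose that all other parties report their true types and beliefs within $7h$ of $\pi$. We claim that this party's expected gain in the round, from any report other than its initial one, is less than $\varepsilon^7M$.

To see this, first replace all the initial belief reports by $\pi$. This changes the gain by less than $\varepsilon^7M/2$, and makes the truthful outcome $F^\pi$. After the replacement, an agent cannot gain, because $F^\pi$ is $\pi$-feasible and $o^-$ gives him zero. The principal can obtain only a mixture of $o^-$ and some $F^b_{t'}$ with $\|b-\pi\|\le\xi$. Since $F^\pi$ is a menu with payoffs at least $-M$, she gains less than $\varepsilon^7M/2$. This proves the claim.

**Step 3. Consistency.** We show by induction that every type is consistent in every round. Suppose that this holds before round $\ell$, and that a type of principal uses a message that is inconsistent in round $\ell$. She then surely pays the first fine. Let her replace only her round-$\ell$ report by her initial report. Her first fine cannot rise, and her round fine falls. Fix any pure strategies of the agents in the support of their equilibrium strategies.

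If some type of some agent is inconsistent in round $\ell$, that type is realized with probability at least $\underline p$. In this event she now avoids the first fine. She saves at least $\varepsilon^7M\underline p$ and loses at most $2\bar u/N$, so she gains.

If all types of all agents are consistent in round $\ell$, Step 2 applies. She loses less than $\varepsilon^7M/N$ in that round and saves $\varepsilon^7M/N$ in round fines, so she again gains.

She therefore gains against the equilibrium strategies, a contradiction. So every type of principal is consistent in round $\ell$. Now apply the same argument to each agent, with the two cases referring to the other agents. Conditional on his own type, each type of another agent has probability at least $\underline p$, whatever $\pi$ is. This completes the induction.

Apart from components of total weight $O(\varepsilon)$, the equilibrium outcome is thus $\Omega(b_0^0,b_1^0,t,\theta)$, with both belief reports within $7h$ of $\pi$. Taking $\varepsilon$ and $h$ small enough proves the lemma. $\square$

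**Proof of Theorem 1.** *(a) implies (b).* Let $f$ be competitive with payoffs $U$, and fix $\delta>0$. For each $G$ in the support of $\eta$, apply Lemma 4 with $w_t=p_t\eta_t(G)$ and with $\delta/\Lambda$ in place of $\delta$. Let a mass $x_t$ of type $t$ propose $G$ freely, and use the continuation equilibrium given by the lemma.

The total mass of these proposers is at most $S\Lambda|\eta|/\delta$. Hence, for small $|\eta|$, nearly all the mass of each type remains. Let it propose a direct mechanism for $f$ outside the support of $\eta$, and let all parties report truthfully there. At every other mechanism, use a belief and an equilibrium from Lemma 4 with payoffs at most $U$.

Every free proposal yields at least $U_t$, and no proposal yields more than $U_t+\delta$. As $|\eta|\to0$, the belief at the direct mechanism tends to $p$ and the allocation tends to $f$, uniformly in $\eta$. For small $|\eta|$, truthful reporting is therefore $\delta$-optimal, and the assessment is the required $\delta$-equilibrium.

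*(b) implies (c).* Apply Definition 1 to small multiples of any rich tremble.

*(c) implies (a).* By Lemma 3, $f$ is feasible, $U=U^f\ge0$, and $W^m\to U$. Suppose that $f$ is not competitive. Take $r$ and $F$ from Lemma 5.

Let $\mathcal Z$ be the set of triples $(r',\pi,V)$ such that $(\pi,V)$ absorbs $r'$. This set is closed. It is disjoint from the compact set $\{(r,\pi,U^{F^\pi}):\pi\in\Delta(T)\}$, so the two sets are a positive distance apart. By Lemma 6, there is then a mechanism $G$ at which no belief and continuation equilibrium absorb $r$.

The same is true for all $(G',r')$ in a neighborhood of $(G,r)$. Otherwise, a convergent subsequence of beliefs and equilibria would give a belief and an equilibrium of $G$ that absorb $r$. Since $\eta$ is rich, this neighborhood contains a pair $(G',r')$ with $r'=r^\eta(G')$.

In $\Gamma(\varepsilon_m\eta)$, the mistaken proposers of $G'$ have composition $r'$ for every $m$. Pass to a subsequence along which the beliefs and strategies at $G'$ converge, and the set $I$ of types who propose $G'$ freely is constant. The limit is an equilibrium of $(G',\pi)$ for some $\pi$. Let $V$ be its payoffs.

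Since $W^m\to U$, we have $V\le U$, with equality on $I$. By Bayes' rule, $\pi\in\operatorname{conv}(\{r'\}\cup\{e_t:t\in I\})$. Thus $(\pi,V)$ absorbs $r'$, a contradiction. $\square$

**Proof of Theorem 2.** For each $\eta$, we construct an equilibrium with $W=U$, where $U$ is not skimmed at some price $\alpha$.

**Step 1. Finite support.** Let the support be $G^1,\dots,G^J$. The unknowns are:

- a price $\alpha$ and subsidies $b\in[0,S]^T$;
- a menu $f$, with payoffs $U$;
- probabilities $\sigma_t$ on the options $0,1,\dots,J$, with $\sigma_t(j)\ge\eta_t(G^j)$ for $j\ge1$;
- a strategy profile in each $G^j$, inducing an allocation $f^j$ with payoffs $V^j$.

Write $z_t=p_t\sigma_t(0)$ and $\bar V_t=\max_{j\ge1}V_t^j$. Impose five requirements.

1. $f$ maximizes $\sum_tU_t^f$ over the menus with $\alpha\cdot s_t(f_t)\ge-b_t$ for all $t$.
2. $b_t$ maximizes $b_t(\bar V_t-U_t)$.
3. $\sigma_t$ maximizes $\sigma_t(0)(U_t-b_t)+\sum_{j\ge1}\sigma_t(j)V_t^j$.
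4. The profile in $G^j$ consists of best replies at the belief proportional to $(p_t\sigma_t(j))_t$.
5. $\alpha$ minimizes $\alpha\cdot\sum_tz_ts_t(f_t)$.

If $J=0$, fix $b=0$ and omit requirements 2 and 4. The constraint set in requirement 1 is continuous in $(\alpha,b)$, because mixing with $f^\circ$ makes all the value constraints strict. The theorems of Berge and Kakutani give a solution.

No menu skims $U$ at $\alpha$, since its union with $f$ would improve on $f$ in requirement 1. Next, $\bar V\le U$. Otherwise, some $f^j$ attracts some types. All these types have $b_t=S$, so the union of $f$ and $f^j$ would again improve on $f$.

If $b_t>0$, requirement 2 now gives $\bar V_t=U_t$, and requirement 3 gives $z_t=0$. Whether or not $b_t>0$, every option that type $t$ chooses freely yields $U_t$. Types with $z_t>0$ receive no subsidy, so $\alpha\cdot\sum_tz_ts_t(f_t)\ge0$. By requirement 5,
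$$\sum_tz_ts_t(f_t)\ge0.\tag{A.5}$$

**Step 2. Countable support.** Enumerate the support, and apply Step 1 to the restriction of $\eta$ to the first $J$ mechanisms. Take a diagonal subsequence along which $\alpha$, $U$, each $\sigma_t(j)$, and each strategy profile converge as $J\to\infty$.

In the limit, no menu skims $U$ at $\alpha$, by Lemma 2(ii). The profile in $G^j$ is an equilibrium at the Bayesian belief. Its payoffs are at most $U$, with equality for the types who choose $G^j$ freely. Define $z_t=p_t(1-\sum_{j\ge1}\sigma_t(j))$. It remains to find a menu $f$ with payoffs $U$ that satisfies (A.5).

Fix $J'<J$. In the $J$th solution, let $z_t^{J,J'}$ be the mass of type $t$ that freely chooses option $0$ or an option $j>J'$. Let $c_t^{J,J'}$ be the average contract that this mass receives, or the contract of option $0$ if the mass is zero. Each contract in the average lies in $C_t(U^J)$, where $U^J$ is the payoff vector of the $J$th solution. So the average does too. Summing the agents' constraints over these options gives
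$$\sum_tz_t^{J,J'}s_{tk}(c_t^{J,J'})\ge-S\sum_{j>J'}\sum_t\eta_t(G^j)\quad\text{for all }k.$$
Let $J\to\infty$ and then $J'\to\infty$, along subsequences. The masses converge to $z_t$, and the contracts converge to some $f_t\in C_t(U)$. This is the required menu.

**Step 3. The equilibrium.** If $z\ne0$, let the masses $z_t$ propose a direct mechanism for $f$ outside the support of $\eta$. By (A.5), truthful reporting is an equilibrium there. Deter every other mechanism outside the support using Lemma 4. Every free proposal yields $U_t$, and no proposal yields more. This is an equilibrium of $\Gamma(\eta)$ with $W=U$.

Finally, let $|\eta^m|\to0$, and take any cluster point of the resulting allocations and prices. By Lemma 3 and Lemma 2(ii), the limit allocation is competitive. Compactness gives both existence and the uniform statement. $\square$

**Proof of Corollary 2.** Let all types propose a direct mechanism for the competitive allocation. At any other $G$, apply the last claim of Lemma 4, with $r$ concentrated on the non-losing types if there are any. A type with $V_t=U_t$ is not losing. So the resulting belief excludes the losing types. $\square$

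**Proof of Proposition 3.** Let $f$ be competitive, with payoffs $U$, trade probabilities $q_{t\theta}$, and buyer rents $\rho_1,\rho_2\ge0$. By Proposition 2(i), $U\ge(45,35)$. The buyer's incentive constraints are
$$\rho_1-\rho_2\ge5q_{L2}-20q_{H2},\qquad\rho_2-\rho_1\ge20q_{H1}-5q_{L1}.\tag{A.6}$$
Accounting for the surplus gives
$$U_L+U_H\le\tfrac12(55q_{L1}+45q_{L2}+30q_{H1}+70q_{H2})-\rho_1-\rho_2.\tag{A.7}$$

**Step 1. Each type can be attracted alone.** Since $\rho_1+\rho_2\ge\frac34(20q_{H1}-5q_{L1})$, (A.7) gives $U_L+U_H\le88.75$. Hence $\kappa=(U_L-U_H)/10$ lies in $(0,2)$. A fee in $(U_H,U_L)$ without trade attracts only $H$. Certain trade at a price in $(U_L,U_H+20)$ attracts only $L$.

By Proposition 1, each $f_t$ maximizes value over $C_t(U)$, the maximum is zero, and complementary slackness holds. The sets $C_L(U)$ and $C_H(U)$ require $q_{L1}+q_{L2}\ge\kappa$ and $q_{H1}+q_{H2}\le\kappa$, respectively. By (A.7), $80\le50+35\kappa$, so $\kappa\ge6/7$.

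**Step 2. Virtual values.** Let $\nu_\theta$ and $\mu_\theta$ be the prices of type $\theta$'s participation and incentive constraints. Let $\theta'$ denote the other type. Money received by type $\theta$ enters the value with coefficient $\omega_\theta/2$, where $\omega_\theta=\nu_\theta+\mu_\theta-\mu_{\theta'}$.

Suppose that $\omega_1\neq\omega_2$. Each seller type could then raise value within $C_t(U)$ by shifting money between the two buyer types, and both would shift it in the same direction. So a bound on receipts must bind for both. The seller's expected receipts and the discarded amounts are bounded independently of $M$. The buyer's two reports would therefore yield receipts that differ by $2M-O(1)$. For large $M$, this violates his incentive constraints.

Thus $\omega_1=\omega_2=(\nu_1+\nu_2)/2$. If this number were zero, $L$'s value would be a positive multiple of $q_{L1}-q_{L2}$. That can be made positive because $\kappa<2$, a contradiction. So we rescale the prices to make $\omega_1=\omega_2=1$, which gives $\nu_\theta=1-\mu_\theta+\mu_{\theta'}$.

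When no money is discarded, the value of a contract is $\frac12\sum_\theta\psi_{t\theta}q_{t\theta}$ minus the seller's expected receipts. The virtual values are
$$\psi_{L1}=55+10\mu_2,\quad\psi_{L2}=45-10\mu_1,\quad\psi_{H1}=50-40\mu_2,\quad\psi_{H2}=90+40\mu_1.$$
So each type maximizes her expected virtual surplus subject to her constraint involving $\kappa$, and her payoff equals this maximum. In particular, $q_{L1}=1$ and $q_{H2}=\min\{1,\kappa\}$.

**Step 3. Market clearing.** Suppose that $\mu_1>0$. The first constraint in (A.6) binds, so $\rho_2>\rho_1\ge0$. Then $\nu_2=0$, so $\mu_2>1$ and $q_{H1}=0$. The second constraint binds as well, which gives $\rho_2-\rho_1=-5$. This is a contradiction.

Hence $\mu_1=0$, $q_{L2}=1$, and $\rho_1=0$. Write $\mu=\mu_2$ and $z=q_{H1}$. If $\kappa\le1$, then $z=0$, $U_H\le35$, and $U_L\ge50$, which is impossible. So $q_{H2}=1$ and
$$U_L=50+5\mu,\qquad U_H=35+(15-20\mu)z,$$
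where $z$ maximizes $(15-20\mu)z$ on $[0,\kappa-1]$.

If $\mu=0$, then $z=\kappa-1$, which gives $z=1/5$. If $\mu>0$, then $\rho_2=20z-5\ge0$. So $z>0$ and $\mu\le3/4$. It follows that $\nu_2>0$, $\rho_2=0$, and $z=1/4$. Then either $\mu=3/4$, or $z=\kappa-1$, which gives $\mu=1/8$.

These are the three payoff vectors in the statement. Conversely, the three allocations described in Section 4 are feasible and satisfy (1) at the corresponding prices.

**Step 4. Refinements.** By Corollary 2, $(50,38)$ is an equilibrium payoff vector. The same off-path play supports every feasible allocation with weakly higher payoffs.

D1 excludes type $t$ at a mechanism if the other type $t'$ strictly gains in every continuation equilibrium in which $t$ weakly gains. The intuitive criterion excludes $t$ if she never weakly gains. Either criterion restricts the belief only when it excludes exactly one type $t$. In that case, assign the belief $e_{t'}$. Type $t'$ then earns at most her full-information payoff, which is below her equilibrium payoff. By the condition that excluded $t$, she does not gain either. $\square$
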